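\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\langle Y\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The optimal exponent for the Liouville--Gelfand equation]{The optimal Sobolev exponent for partial regularity in the Liouville--Gelfand equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weak solutions of the equation
\[ -\Delta u=e^u \quad\text{in } \Omega\subset\R^n,\qquad n\ge 3, \]
and show that the condition $u\in W^{1,p}_{\rm loc}(\Omega)$ implies partial regularity if and only if $p\ge3$. For every $p<3$ we construct solutions in $W^{1,p}$ which are unbounded on every open set. In dimension three such solutions exist for the Gelfand problem $-\Delta u=\lambda e^u$, $u|_{\partial\Omega}=0$, in every smooth bounded domain and for every $\lambda$ below the extremal value. One can take $e^u\in L^r(\Omega)$ for any given $r<\frac32$, while $e^u\in L^{3/2}(\Omega)$ forces $u$ to be smooth.
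\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set. By a \emph{weak solution} of the Liouville--Gelfand equation
\begin{equation}\label{eq}
-\Delta u=e^u\quad\text{in }\Omega
\end{equation}
we mean a function $u$ such that $u,e^u\in L^1_{\rm loc}(\Omega)$ and \eqref{eq} holds in the sense of distributions. Its singular set $\Sing(u)$ consists of the points of $\Omega$ near which $u$ is not essentially bounded. Outside this set $u$ is smooth.

If $n=2$, then $\Sing(u)$ is empty (Brezis and Merle \cite{BM}). If $n\ge3$, singularities do occur, as the solution $\log(2(n-2)|x|^{-2})$ shows. The purpose of this paper is to determine the exponents $p$ for which the condition $u\in W^{1,p}_{\rm loc}(\Omega)$ guarantees that $\Sing(u)$ is small.

The known partial regularity theorems require a variational hypothesis, either stability (see \cite{W}) or stationarity. A weak solution $u\in W^{1,2}_{\rm loc}(\Omega)$ is \emph{stationary} if
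\begin{equation}\label{stat}
\operatorname{div}\Big(\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-e^u\big)I\Big)=0 .
\end{equation}
Da Lio \cite{D} proved that for $n=3$ the singular set of a stationary solution has dimension at most one; see also \cite{DH}. Recently Fu, Wang, Wang and Wu \cite{FWWW} proved that $\mathcal H^{n-2}(\Sing(u))=0$ for stationary solutions in all dimensions. For harmonic maps, Rivi\`ere \cite{Ri} showed that finite energy alone gives no partial regularity. This leads one to ask how much integrability of $\nabla u$ can replace \eqref{stat}. The answer does not depend on the dimension.

\begin{theorem}\label{thm1}
Let $n\ge3$ and $2\le p<\infty$, and let $\Omega\subset\R^n$ be a nonempty bounded open set. The following are equivalent:
\begin{enumerate}
\item $p\ge3$.
\item Every weak solution $u\in W^{1,p}_{\rm loc}(\Omega)$ of \eqref{eq} is stationary.
\item Every such solution satisfies $\mathcal H^{n-2}(\Sing(u))=0$.
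\item Every such solution satisfies $\Sing(u)\ne\Omega$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is elementary, and (2)$\Rightarrow$(3) is the theorem of \cite{FWWW}. Our contribution is (4)$\Rightarrow$(1), that is, the construction of everywhere singular solutions for all $p<3$. The situation resembles Onsager's threshold for the Euler equations (\cite{CET}, \cite{I}), with \eqref{stat} in the role of conservation of energy.

In dimension three the construction applies to the Gelfand problem
\begin{equation}\label{gelfand}
\begin{cases}
-\Delta u=\lambda e^u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Let $\Omega$ be a smooth bounded domain, and let $\lambda^*\in(0,\infty)$ be the supremum of those $\lambda$ for which \eqref{gelfand} has a classical solution. There is no weak solution for $\lambda>\lambda^*$ (\cite{BCMR}), and exactly one for $\lambda=\lambda^*$ (\cite{Ma}). Unbounded solutions were studied by Brezis and V\'azquez \cite{BV}. Nonradial singular solutions of \eqref{eq} or \eqref{gelfand} were constructed by Pacard \cite{P}, Horsin \cite{H}, R\'eba\"{\i} \cite{Re}, D\'avila and Dupaigne \cite{DD}, and Miyamoto \cite{Mi}. These solutions are smooth outside closed sets of lower dimension.

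\begin{theorem}\label{thm2}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $O\subset\Omega$ be a nonempty open set. Suppose that $0<\lambda<\lambda^*$, $1<r<\frac32$ and $1\le p<3$. Then \eqref{gelfand} has infinitely many weak solutions
\[ u\in W^{2,r}(\Omega)\cap W^{1,p}_0(\Omega)\quad\text{with}\quad \Sing(u)=\overline O\cap\Omega . \]
In particular, one can have $\Sing(u)=\Omega$.
\end{theorem}

Neither $r=\frac32$ nor $p=3$ is allowed here; see Remark \ref{rem3}. Both theorems rest on the following result, which turns a smooth supersolution into a solution.

\begin{theorem}\label{thm3}
Let $O\subset\R^3$ be a nonempty bounded open set, and let $1<r<\frac32$. Let $u_0\in C^2(O)$ be bounded together with its gradient. Suppose that $\nu_0=-\Delta u_0-e^{u_0}$ satisfies
\[ 0<\nu_0(x)\le C_N\dist(x,\partial O)^N,\qquad x\in O,\quad N=1,2,\dots \]
Then there is $w\in W^{2,r}(\R^3)$, with $w=0$ outside $O$ and $\|w\|_{L^1}$ as small as we wish, such that
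\begin{equation}\label{weq}
-\Delta w=\big(e^{u_0+w}-e^{u_0}-\nu_0\big)1_O\quad\text{in }\R^3,
\end{equation}
and $u=u_0+w$ is a weak solution of \eqref{eq} in $O$ with $\Sing(u)=O$.
\end{theorem}

The solutions that we construct depend on $r$. We do not obtain one solution which lies in all the spaces $W^{1,p}$, $p<3$, and we do not treat the boundary value problem for $n\ge4$.

The proof of Theorem \ref{thm3} removes the \emph{defect} $-\Delta u-e^u$ of a supersolution in infinitely many steps, as in convex integration (see, e.g., \cite{DS}). In each step the defect is gathered into point masses, and these are absorbed by $e^u$ along short segments. Across a segment $u$ looks like the planar solution $\log(8(1+|Y|^2)^{-2})$. At the endpoints it looks like one of the conical solutions
\[ \log\frac{2(1-t^2)}{(|x|-tx_3)^2},\qquad 0<t<1, \]
which appear in \cite{BVV}. These segments are analogous to the dipoles of \cite{Ri}.

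Two devices make it possible to reach the optimal exponent. First, the equation is solved to high order near each segment (Sec.~\ref{sec-seg}), so that very little defect is left at the smallest scales. Second, segments are inserted in groups. A single segment of length $\ell$ would have width of order $\ell^2$ and would add about $\ell^{5-4r}$ to $\int e^{ru}$, which is too much for $r>\frac54$. We replace each point mass by a ring of radial segments (Sec.~\ref{sec-ring}). Their joint potential makes them wider, and by symmetry it exerts no transversal force on them. The iteration is carried out in Sec.~\ref{sec-proof}, and the case $p=3$ is treated in Sec.~\ref{sec-end}.

\section{Background on potentials and the linearized equation}\label{sec-back}

Until the end of Sec.~\ref{sec-proof} we work in $\R^3$, fix $r\in(1,\frac32)$, and set
\begin{equation}\label{param}
\alpha=\tfrac32-r\in(0,\tfrac12),\qquad D=2/\alpha,\qquad K=\lceil 3/\alpha\rceil .
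\end{equation}
We also use a large integer $k$ and the numbers
\[ \gamma=2^{-k},\qquad \eps=\gamma^8 . \]
Unless stated otherwise, positive constants $c$, $C$, and those implied by $\approx$ and $O(\cdot)$, depend only on $r$. In particular they do not depend on $k$. The integer $k$ is always assumed to be sufficiently large in terms of $r$.

For a finite measure $\mu$ we denote by
\[ \N\mu(x)=\frac1{4\pi}\int\frac{d\mu(y)}{|x-y|} \]
its Newtonian potential. Integrable functions are identified with measures. If $\mu\ge0$ has total mass $\|\mu\|$, then Minkowski's inequality gives
\begin{equation}\label{Lq}
\int_{B(x,t)}(\N\mu)^q\le C\|\mu\|^q\,t^{3-q},\qquad 1\le q\le\tfrac32 .
\end{equation}
If in addition $\mu$ is supported in $\overline{B(0,t)}$, then
\begin{equation}\label{far}
\Big|\nabla^j\Big(\N\mu-\frac{\|\mu\|}{4\pi|x|}\Big)\Big|\le \frac{Ct\|\mu\|}{|x|^{2+j}},\qquad |x|\ge2t,\quad j=0,1 .
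\end{equation}

The first lemma is a form of Tchakaloff's quadrature theorem \cite{T}.

\begin{lemma}\label{quad}
Let $\mu\ge0$ be a finite measure on a cube $Q$ with center $c_Q$ and side $s$. Divide $Q$ into subcubes of side $\gamma^2s$. There is a measure $\hat\mu\ge0$, carried by at most $(2k+1)^3$ of their centers, such that $\|\hat\mu\|=\|\mu\|$ and
\[ |\nabla^j\N(\hat\mu-\mu)(x)|\le C\gamma^2\|\mu\|s^{-1-j},\qquad |x-c_Q|\ge3s,\quad j=0,1. \]
\end{lemma}

\begin{proof}
Move the mass of each subcube to its center. For $|x-c_Q|\ge2s$ this changes the potential by at most $C\gamma^2\|\mu\|/s$. By Carath\'eodory's theorem, some positive measure $\hat\mu$ on at most $(2k+1)^3$ of the centers has the same moments of degree $\le2k$ as the discrete measure just obtained. Expand $|x-y|^{-1}$ in Legendre polynomials about $y=c_Q$. Since $|y-c_Q|\le\frac12|x-c_Q|$ for $y\in Q$, the second replacement changes the potential by at most $C2^{-2k}\|\mu\|/s$. This proves the case $j=0$ for $|x-c_Q|\ge 2s$. The case $j=1$ follows by harmonicity.
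\end{proof}

For $Y\in\R^2$ let $\Y=(1+|Y|^2)^{1/2}$. The linearization of the planar equation at $\log(8\Y^{-4})$ is
\[ L_0=\Delta_Y+8\Y^{-4} . \]
Let $\Sy^t(\R^2)$ be the space of smooth functions with $F(-Y)=F(Y)$ and $|\nabla^jF|\le C_j\Y^{t-j}$ for all $j\ge0$. Results of the following kind are standard (cf.\ \cite{BP}); we include a proof.

\begin{lemma}\label{inv}
Let $t=2j-\frac32$, where $j\ge0$ is an integer. There is a continuous linear map $T\colon\Sy^t(\R^2)\to\Sy^{t+2}(\R^2)$ with $L_0TF=F$.
\end{lemma}

\begin{proof}
By interior estimates on the discs $B(Y,\Y/2)$, it is enough to control the growth of the solutions themselves. In complex notation, put
\[ T_0F(Y)=\frac1{2\pi}\int\Big[\log|Y-X|-1_{\{|X|>1\}}\Big(\log|X|-\operatorname{Re}\sum_{l=1}^{2j}\frac{Y^l}{lX^l}\Big)\Big]F(X)\,dX . \]
Then $T_0F$ is even and $\Delta T_0F=F$. Split the integral at $|X|=1$ and $|X|=2\Y$. Since $2j<t+2<2j+1$, we get $|T_0F|\le C\Y^{t+2}$. Hence $F-L_0T_0F\in\Sy^{t-2}(\R^2)$. After $j+1$ such steps it remains to solve $L_0w=F$ for $F\in\Sy^{-7/2}(\R^2)$.

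Under stereographic projection, $L_0=4\Y^{-4}(\Delta_{S^2}+2)$ and $\Y^4F\in L^2(S^2)$. The kernel of $\Delta_{S^2}+2$ is spanned by the odd functions $Y_1\Y^{-2}$, $Y_2\Y^{-2}$ and by $\Phi=(|Y|^2-1)\Y^{-2}$. We have $L_0\log\Y\in\Sy^{-7/2}(\R^2)$, and $\int\Phi\,L_0\log\Y\,dY=2\pi$ by Green's formula. Subtracting a multiple of $L_0\log\Y$, we may assume that $\int F\Phi\,dY=0$. Then there is a unique solution in $W^{2,2}(S^2)\subset L^\infty(S^2)$ orthogonal to the kernel, and it is even. All these steps are linear and continuous.
\end{proof}

\section{Approximate solutions concentrated on a segment}\label{sec-seg}

Write $x=(y,z)\in\R^2\times\R$. Let $S$ be the segment from $0$ to $e_3=(0,0,1)$, and set
\[ d=\min\{|x|,|x-e_3|\},\qquad \Lambda=|x|+|x-e_3|-1,\qquad P=\frac{\Lambda}{\Lambda+2}. \]
The potential of $8\pi$ times the length measure on $S$ is
\[ H_S(x)=2\int_0^1\frac{dt}{|x-te_3|}=-2\log P . \]
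The function $P$ is smooth away from the two endpoints. Since $\log P$ is harmonic off $S$, and $|\nabla\Lambda|^2=\Lambda(\Lambda+2)/(|x||x-e_3|)$, we have
\begin{equation}\label{Pid}
P\Delta P=|\nabla P|^2,\qquad \Delta P=\frac1q,\qquad\text{where } q=\tfrac14|x||x-e_3|(\Lambda+2)^2 .
\end{equation}

Let $\zeta=z(1-z)$, and define the spindles
\[ \Gamma(t)=\{(y,z)\colon 0<z<1,\ |y|<t\zeta\}. \]
For a small parameter $\kappa>0$ we put
\[ Z=\Lambda+\kappa^2d,\qquad \theta=(\kappa^2+|y|^2/\zeta^2)^{1/2},\qquad \psi=\zeta^{1/2}\theta^{2K+2}, \]
the last two for $0<z<1$. Direct differentiation gives
\[ 4\zeta^{-3/2}\theta^{2K}\le\Delta_y\psi\le C\zeta^{-3/2}\theta^{2K},\qquad |\partial_z^2\psi|\le C\zeta^{-3/2}\theta^{2K+2}. \]
We can therefore fix $\delta=\delta(r)\in(0,\frac1{40D})$ so that, for $\kappa\le\delta$,
\begin{equation}\label{barrier}
\zeta^{-3/2}\theta^{2K}\le\Delta\psi\le C\zeta^{-3/2}\theta^{2K}\quad\text{in }\Gamma(5\delta).
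\end{equation}

We have $\Lambda\le2d$ everywhere, $\Lambda\ge d$ if $z\notin(0,1)$, and
\begin{equation}\label{Lam}
\Lambda=|y|^2\Big(\frac1{|x|+z}+\frac1{|x-e_3|+1-z}\Big),\qquad 0<z<1 .
\end{equation}
It follows that
\begin{equation}\label{Zsize}
d\approx\zeta,\quad Z\approx\zeta\theta^2\ \text{ in }\Gamma(5\delta);\qquad \Lambda\approx Z\approx d\ \text{ in }\R^3\setminus\Gamma(\delta).
\end{equation}

Let $\mathcal N=\{\dist(x,S)<4\delta\}$. We write $F\in\A^t$ if $F$ is smooth in $\mathcal N\setminus\{0,e_3\}$ and $|\nabla^jF|\le C_jd^{t-j}$ for all $j\ge0$. We call $F$ \emph{even} if $F(-y,z)=F(y,z)$.

\begin{lemma}\label{needle}
Let $h\in\A^0$ be even, with $\nabla h\in\A^{-1/2}$. For $0<\kappa\le\kappa_0$ there is $W\in C^\infty(\mathcal N\setminus\{0,e_3\})$, equal to $H_S$ where $\dist(x,S)\ge3\delta$, such that
\begin{equation}\label{Wsize}
e^{-W/2}\approx Z,\qquad |\nabla W|\le C/Z,
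\end{equation}
and such that $E=-\Delta W-\kappa^2e^{h+W}$ satisfies
\begin{equation}\label{Esize}
|E|\le C\kappa\,d^{-3/2}(Z/d)^K\ \text{ in }\mathcal N,\qquad E>0\ \text{ in }\Gamma(2\delta).
\end{equation}
Here $\kappa_0$ and the constants depend only on $r$ and on the constants $C_j$ of $h$ and $\nabla h$.
\end{lemma}

\begin{proof}
All estimates below are uniform in $\kappa$.

\emph{Step 1: first approximation.} Define $g>0$ by $2g+2\kappa^2g^2=e^h$. Then $g$ is even, $g\approx1$ and $\nabla g\in\A^{-1/2}$. Set
\[ b=gq,\qquad Z_0=P+\kappa^2b\approx Z,\qquad W_0=-2\log Z_0 . \]
Since $-\Delta W_0=2Z_0^{-2}(Z_0\Delta Z_0-|\nabla Z_0|^2)$, the identities \eqref{Pid} give
\begin{equation}\label{E0}
E_0:=-\Delta W_0-\kappa^2e^{h+W_0}=2\kappa^2Z_0^{-2}(X_1+\kappa^2X_2),
\end{equation}
where
\[ X_1=P\Delta b-2\nabla P\cdot\nabla b,\qquad X_2=b\Delta b-|\nabla b|^2-g^2 . \]

We claim that $X_1,X_2\in\A^{1/2}$. As $P,q\in\A^1$, every term containing a derivative of $g$ is in $\A^{1/2}$. The other terms are
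\[ g(P\Delta q-2\nabla P\cdot\nabla q)\qquad\text{and}\qquad g^2(q\Delta q-|\nabla q|^2-1). \]
Near $0$ we have $P=\frac12(|x|-z)$ and $q=|x|$ modulo $\A^2$, and both brackets vanish for these leading parts. The endpoint $e_3$ is symmetric. This proves the claim. In particular, by \eqref{Zsize},
\begin{equation}\label{E0out}
|E_0|\le C\kappa^2d^{-3/2}\quad\text{in }\mathcal N\setminus\Gamma(\delta).
\end{equation}
Note also that $X_1=0$ on the open segment, because $P$ and $\nabla P$ vanish there.

\emph{Step 2: stretched variables.} In $\Gamma(5\delta)$ we use the coordinates $(Y,z)$, where
\[ Y=y/\beta(z),\qquad \beta=2\kappa\zeta\sqrt{g_0},\qquad g_0(z)=g(0,z). \]
Let $\Sy^t$ be the class of even functions on $\Gamma(5\delta)$ such that $|\nabla_Y^i(\zeta\partial_z)^jF|\le C_{ij}\Y^{t-i}$ for all $i,j$, with $\partial_z$ taken at fixed $Y$. Since $\kappa\Y\approx\theta\le1$, we have $\kappa\Sy^{t+1}\subset\Sy^t$. Conversely, an element of $\Sy^t$ which vanishes in $\Gamma(3\delta)$ belongs to $\kappa^2\Sy^{t+2}$. If $F\in\A^t$ is even, then the chain rule and Taylor's formula in $y$ give
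\begin{equation}\label{taylor}
F\in\zeta^t\Sy^0,\qquad F-F(0,z)\in\zeta^t\kappa^2\Sy^2 .
\end{equation}

By \eqref{Lam} and \eqref{taylor}, the functions $4\zeta P/|y|^2$, $b/(g_0\zeta)$ and $e^h/(2g_0)$ are comparable to $1$ and belong to $1+\kappa^2\Sy^2$. The same is then true of $Z_0/(\kappa^2g_0\zeta\Y^2)$. Consequently,
\begin{equation}\label{pot}
\mathcal V:=\beta^2\kappa^2e^{h+W_0}\in 8\Y^{-4}+\kappa^2\Sy^{-2}\subset\Sy^{-4}.
\end{equation}
By \eqref{taylor} we also have $X_1+\kappa^2X_2\in\zeta^{1/2}\kappa^2\Sy^2$, so that
\begin{equation}\label{start}
\beta^2E_0=2\mathcal Ve^{-h}(X_1+\kappa^2X_2)\in\zeta^{1/2}\kappa^2\Sy^{-2}.
\end{equation}
Finally,
\[ \beta^2\Delta=\Delta_Y+\mathcal D,\qquad \mathcal D=\beta^2\Big(\partial_z-\frac{\beta'}{\beta}\,Y\cdot\nabla_Y\Big)^2, \]
and $\mathcal D$ maps $\zeta^{1/2}\Sy^t$ into $\zeta^{1/2}\kappa^2\Sy^t$.

\emph{Step 3: corrections.} Let $0\le\chi\le1$ be a smooth function of $|y|/\zeta$ which equals $1$ in $\Gamma(3\delta)$ and $0$ outside $\Gamma(4\delta)$. Then $\chi\in\Sy^0$. We construct functions $\phi_j\in\zeta^{1/2}\kappa^2\Sy^{1/2}$, vanishing outside $\Gamma(4\delta)$, such that $E_j=-\Delta(W_0+\phi_j)-\kappa^2e^{h+W_0+\phi_j}$ satisfies
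\begin{equation}\label{Ej}
\beta^2E_j\in\zeta^{1/2}\kappa^{2+2j}\Sy^{2j-3/2}.
\end{equation}
By \eqref{start} we may take $\phi_0=0$. Given $\phi_j$, extend $\chi\beta^2E_j$ by zero, apply Lemma \ref{inv} for each fixed $z$, and put
\[ w=\chi\,T(\chi\beta^2E_j)\in\zeta^{1/2}\kappa^{2+2j}\Sy^{2j+1/2}\subset\zeta^{1/2}\kappa^2\Sy^{1/2},\qquad \phi_{j+1}=\phi_j+w . \]
Here we used that $T$ commutes with $\zeta\partial_z$. We have
\[ \beta^2E_{j+1}=(\beta^2E_j-L_0w)-\mathcal Dw-\Big(\mathcal Ve^{\phi_j}\frac{e^w-1}{w}-8\Y^{-4}\Big)w . \]
The first term is in the class \eqref{Ej} and vanishes in $\Gamma(3\delta)$. The coefficient of $w$ in the last term is in $\kappa^2\Sy^{-2}$, by \eqref{pot}. Thus all three terms are in $\zeta^{1/2}\kappa^{4+2j}\Sy^{2j+1/2}$, which completes the induction.

We stop at $j=K+1$ and write $\phi=\phi_{K+1}$. Since $\beta\approx\kappa\zeta$, we obtain
\begin{equation}\label{EK}
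|E_{K+1}|\le C\kappa^{3/2}\zeta^{-3/2}\theta^{2K},\qquad |\phi|+\zeta|\nabla\phi|\le C\kappa\qquad\text{in }\Gamma(5\delta).
\end{equation}

\emph{Step 4: the sign of the error.} Let $\tilde\chi$ be a smooth cutoff which equals $1$ where $\dist(x,S)\le2\delta$ and $0$ where $\dist(x,S)\ge3\delta$. Define
\[ W=\tilde\chi W_0+(1-\tilde\chi)H_S+\phi-\kappa\chi\psi . \]
As $|\nabla Z_0|\le C$, the bounds \eqref{Wsize} follow from \eqref{Zsize} and \eqref{EK}. In $\Gamma(5\delta)$ we have $\tilde\chi=1$ and
\[ E=E_{K+1}+\kappa\Delta(\chi\psi)+\kappa^2e^{h+W_0+\phi}\big(1-e^{-\kappa\chi\psi}\big). \]
The last term is nonnegative. It is at most $C\kappa^3\zeta^{-2}\theta^{-4}\psi\le C\kappa\zeta^{-3/2}\theta^{2K}$, because $\kappa\le\theta$. Now \eqref{barrier}, \eqref{Zsize} and \eqref{EK} give \eqref{Esize} in $\Gamma(5\delta)$ for small $\kappa$. In the rest of $\mathcal N$ we use \eqref{E0out}, together with the fact that $W_0-H_S=-2\log(1+\kappa^2b/P)$ is $O(\kappa^2)$ in $C^2$ where $\dist(x,S)\ge2\delta$.
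\end{proof}

\begin{remark}\label{nodirac}
Since $Z\ge\kappa^2d$, the functions $d|\nabla W|$ and $d^2|\Delta W|$ are bounded. Hence the distributional Laplacian of $W$ in $\mathcal N$ is an integrable function, with no mass at the endpoints.
\end{remark}

\section{Rings of segments}\label{sec-ring}

In this section we construct the potential which will replace a point mass $m$ at a place where the supersolution has the value $a$. Its defect has relative size $k\eps$.

\begin{lemma}\label{ring}
Let $m>0$ and $a\in\R$ satisfy $e^am^2\le\eps^3$. There exist $R\approx m$, a finite nonempty set $\Sigma\subset B(0,\frac32R)$, an integrable function $\mu\ge0$ supported in $\overline{B(0,4R)}$ with $\|\mu\|=m$, and a $3$-Lipschitz function $\hat\rho$ on $\R^3$ with the following properties. Put
\[ V=\N\mu,\qquad d=\dist(\cdot,\Sigma),\qquad \omega=d^{-2}(\hat\rho/d)^K . \]
Off $\Sigma$, the function $V$ is smooth and $0<\hat\rho\le3d$. Moreover:

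{\rm(a)} For $|x|\ge2R$ we have $\hat\rho\approx|x|$, $\mu\le Ck\eps R^{-2}$, and
\[ \Big|\nabla^j\Big(V-\frac m{4\pi|x|}\Big)\Big|\le\frac{Cm^2}{|x|^{2+j}},\qquad j=0,1. \]
For $2R\le|x|\le3R$ we have $\mu\ge k\eps R^{-2}$.

{\rm(b)} In $B(0,2R)\setminus\Sigma$ the function $V+2\log d$ is bounded below, and
\[ |\nabla V|\le C\hat\rho^{-1},\qquad e^{a+V}\le C\eps^2\hat\rho^{-2},\qquad 0<\mu-e^{a+V}\le Ck\eps\,\omega . \]

{\rm(c)} We have
\[ \int_{B(0,5R)}\big(\omega\hat\rho^3e^{-V/2}\big)^\alpha\,\frac{dx}{\hat\rho^3}\le Cm^\alpha,\qquad
\int_{B(0,2R)}e^{r(a+V)}dx\le C\eps^{-3}\big(me^{-a/2}\big)^\alpha . \]
\end{lemma}

\begin{proof}
Let $M$ be the largest integer such that
\begin{equation}\label{M}
e^am^2M^{4D}\le\eps^2,
\end{equation}
and let $L=M/(2\pi D)$. Since $(M+1)^{4D}>1/\eps$, both $M$ and $L$ are large. We first work with segments of unit length, and rescale at the end.

\emph{Step 1: the potential of the ring.} For $j\in\mathbb Z/M\mathbb Z$ let
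\[ S_j=\big\{t\big(\cos\tfrac{2\pi j}M,\sin\tfrac{2\pi j}M,0\big)\colon L\le t\le L+1\big\}. \]
Denote by $H_j$, $\Lambda_j$, $\Gamma_j(t)$, $\mathcal N_j$ the objects of Sec.~\ref{sec-seg} attached to $S_j$. Let $\Sigma$ be the set of all endpoints, $d=\dist(\cdot,\Sigma)$, and $H=\sum_jH_j$. Distinct segments are at distance at least $2/(\pi D)>20\delta$. In $\mathcal N_j$, the function $d$ is the distance to the endpoints of $S_j$.

Let $|x|\le8L$, and number the segments so that $S_0$ is nearest to $x$ and $|j|\le M/2$. For $j\ne0$,
\[ \dist(x,S_j)\approx d+|j|,\qquad \dist(x,S_j)=2L\sin\frac{\pi|j|}M+O(1+d). \]
The terms $H_j(x)$ with $0<|j|\le1+d$ have bounded sum. For $|j|>1+d$,
\[ H_j(x)=\frac{2D}{|j|}+O\Big(\frac{1+d}{j^2}+\frac1M\Big). \]
Summing over $j$, we obtain
\begin{align}
H-H_j&=4D\log L+O(1)&&\text{where }\dist(x,S_j)<5\delta,\label{Hin}\\
H&=4D\log(L/d)+O(1),\quad |\nabla H|\le C/d&&\text{in }B(0,8L)\setminus\textstyle\bigcup_j\mathcal N_j .\label{Hout}
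\end{align}

\emph{Step 2: an additional density.} Let $0\le\eta\le1$ vanish in the spindles $\Gamma_j(\delta)$ and equal $1$ outside the spindles $\Gamma_j(2\delta)$. In each of the latter, $\eta$ is the same smooth function of $|y|/\zeta$. Let $\chi_1$ be a smooth cutoff equal to $1$ on $[0,3]$ and $0$ on $[4,\infty)$. Put
\[ \sigma(x)=\eta(x)\,\chi_1\Big(\frac{|x|}L\Big)\Big(L^{-2}+\sum_{x'\in\Sigma}\varphi(x-x')\Big),\qquad \varphi(x)=\frac{|x|^{-3/2}}{(1+|x|^2)^{2}} . \]
We have $\varphi*|x|^{-1}\le C(1+|x|)^{-1}$ and $\varphi*|x|^{-2}\le C|x|^{-1/2}(1+|x|)^{-3/2}$. Summing as in Step 1, we find that $\|\sigma\|\le CL$ and, in $B(0,8L)$,
\begin{equation}\label{sig}
\sigma\le Cd^{-2},\qquad 0\le\N\sigma\le C\log L,\qquad |\nabla\N\sigma|\le Cd^{-1/2}(1+d)^{-1/2}.
\end{equation}
In particular $0\le k\eps\N\sigma\le2\log L$. Within distance $5\delta$ of $S_j$ we also have $|\nabla^i\sigma|\le C_id^{-3/2-i}$. By \eqref{sig} and interior estimates, $\nabla\N\sigma\in\A^{-1/2}$ in $\mathcal N_j$, with constants depending only on $r$.

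The function $F=H+k\eps\N\sigma$ is the potential of a measure of total mass $m_*=8\pi M+k\eps\|\sigma\|\approx L$. Set
\[ \ell=m/m_*,\qquad R=\ell L\approx m,\qquad a_*=a+2\log\ell . \]
By the choice of $M$,
\begin{equation}\label{astar}
e^{a_*}\approx\eps^2L^{-4D-2}.
\end{equation}

\emph{Step 3: application of Lemma \ref{needle}.} In $\mathcal N_j$ write
\[ a_*+F-H_j=2\log\kappa+h, \]
where $h$ vanishes at the midpoint of $S_j$. By symmetry $\kappa$ does not depend on $j$. By \eqref{Hin} and \eqref{astar},
\begin{equation}\label{kappa}
c\eps/L\le\kappa\le C\eps .
\end{equation}
The rotation through $\pi$ about the line containing $S_j$ preserves $H$ and $\sigma$, so $h$ is even. The function $H-H_j$ is harmonic with bounded oscillation within distance $5\delta$ of $S_j$. Together with Step 2, this shows that $h$ satisfies the hypotheses of Lemma \ref{needle} with constants depending only on $r$. Let $W_j$ and $E^{(j)}$ be the functions given by that lemma, and define
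\[ V=\begin{cases}F-H_j+W_j&\text{in }\mathcal N_j,\\ F&\text{elsewhere},\end{cases}\qquad\quad \hat\rho=\min_j\Lambda_j+\kappa^2d . \]
Then $\hat\rho$ is $3$-Lipschitz and $\kappa^2d\le\hat\rho\le3d$. By \eqref{Zsize}, $\hat\rho\approx Z$ in $\mathcal N_j$, and $\hat\rho\approx d$ outside $\bigcup_j\Gamma_j(\delta)$. In particular $\sigma\le C\omega$. From \eqref{Wsize} and \eqref{Hin}--\eqref{astar} we get, in $B(0,8L)$,
\begin{equation}\label{Vlow}
|\nabla V|\le C/\hat\rho,\qquad e^{-V/2}\le C\Big(\frac{1+d}L\Big)^{2D},
\end{equation}
and
\begin{equation}\label{Vup}
e^{a_*+V}\approx\kappa^2\hat\rho^{-2}\ \text{ in }\mathcal N_j,\qquad e^{a_*+V}\le C\eps^2d^{-4D}\ \text{ outside }\textstyle\bigcup_j\mathcal N_j .
\end{equation}

Let $\mu=-\Delta V$. It is integrable by Remark \ref{nodirac}. In $\mathcal N_j$,
\[ \mu-e^{a_*+V}=k\eps\sigma+E^{(j)} . \]
This is positive in $\Gamma_j(2\delta)$ by \eqref{Esize}. It is also positive in the rest of $\mathcal N_j$, since there $\sigma\ge cd^{-3/2}$ and $|E^{(j)}|\le C\eps d^{-3/2}$, and $k$ is large. In $B(0,2L)\setminus\bigcup_j\mathcal N_j$ we have $d\ge4\delta$ and $\mu=k\eps\sigma\ge ck\eps d^{-11/2}$. This exceeds $e^{a_*+V}$ by \eqref{Vup}. Therefore
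\begin{equation}\label{defect}
0<\mu-e^{a_*+V}\le Ck\eps\,\omega\quad\text{in }B(0,2L)\setminus\Sigma .
\end{equation}
Outside $B(0,2L)$ we have $\mu=k\eps\sigma\ge0$. Since $V-F$ has compact support, $V=\N\mu$ and $\|\mu\|=m_*$.

\emph{Step 4: the integrals.} We have $K\alpha\ge3$ and $2D\alpha=4$. Hence, by \eqref{Vlow},
\[ \big(\omega\hat\rho^3e^{-V/2}\big)^\alpha\hat\rho^{-3}\le Cd^{\alpha-3}\Big(\frac{1+d}L\Big)^4\quad\text{in }B(0,5L). \]
The integral of the right side over $\{d\le1\}$ is at most $CML^{-4}$. Where $d>1$ it is bounded pointwise by $CL^{\alpha-3}$. Next, \eqref{Vup} gives $e^{a_*+V}\le C\kappa^{-2}d^{-2}$ in $\mathcal N_j$, and $2r<3$. Using \eqref{kappa}, we conclude that
\begin{equation}\label{ints}
\begin{aligned}
\int_{B(0,5L)}\big(\omega\hat\rho^3e^{-V/2}\big)^\alpha\frac{dx}{\hat\rho^3}&\le CL^\alpha,\\
\int_{B(0,2L)}e^{r(a_*+V)}dx&\le CM\kappa^{-3}\le C\eps^{-3}M^4 .
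\end{aligned}
\end{equation}

\emph{Step 5: rescaling.} Replace $\Sigma$, $V$, $\mu$, $\hat\rho$ by $\ell\Sigma$, $V(x/\ell)$, $\ell^{-2}\mu(x/\ell)$, $\ell\hat\rho(x/\ell)$. Then (b) follows from \eqref{kappa}--\eqref{defect}. The statements about $\mu$ in (a) follow from the definition of $\sigma$ and \eqref{sig}. The estimate of $V$ in (a) is \eqref{far} if $|x|\ge8R$. For $2R\le|x|\le8R$ it holds because $\|\mu\|=m\approx R$ and $\mu\le CR^{-2}$ outside $B(0,\frac32R)$.

The two integrals in \eqref{ints} get multiplied by $\ell^\alpha$ and $\ell^{3-2r}=\ell^{2\alpha}$, respectively. By \eqref{M},
\[ \ell^{2\alpha}M^4\le m^{2\alpha}M^{2D\alpha}\le m^{2\alpha}(e^am^2)^{-\alpha/2}=(me^{-a/2})^\alpha . \]
This proves (c).
\end{proof}

\section{Proof of the existence results}\label{sec-proof}

Each supersolution in the iteration comes with a function $\rho$, which gives the length scale on which it is nearly constant.

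\begin{defn}\label{adm}
Let $\rho\colon\R^3\to[0,1]$ be $1$-Lipschitz, with $U=\{\rho>0\}$ bounded, and let $u\in C^1(U)$. The pair $(u,\rho)$ is \emph{admissible} if the distribution $\nu=-\Delta u-e^u$ is a function in $U$,
\begin{equation}\label{inv3}
|\nabla u|\le\rho^{-1},\qquad e^u\le\eps^2\rho^{-2},\qquad 0<\nu\le\eps\rho^{-2}\qquad\text{a.e. in }U,
\end{equation}
and
\[ J(u,\rho):=\int_U\Big(\nu\big(B(x,\rho(x))\big)\,e^{-u(x)/2}\Big)^\alpha\frac{dx}{\rho(x)^3}<\infty . \]
\end{defn}

For $A\subset\R^3$ we write $A^*=\bigcup_{x\in A\cap U}B(x,\rho(x))$. Defects are extended by zero outside $U$.

\begin{prop}\label{step}
Let $k$ be sufficiently large in terms of $r$, and let $(u,\rho)$ be admissible, with $J=J(u,\rho)$. Then $\nu(U)\le CJ$, and there is an admissible pair $(u',\rho')$, with domain $U'$ and defect $\nu'$, such that:
\begin{enumerate}
\item $\rho'\le\rho/k$. The set $U\setminus U'$ is locally finite in $U$ and meets every ball $B(x,\rho(x))$, $x\in U$. Near each point $x_0\in U\setminus U'$, the function $u'+2\log|x-x_0|$ is bounded below and $|x-x_0|^2\nu'$ is bounded.
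\item $J(u',\rho')\le\frac12J$, and $\int_U|e^{u'}-e^u|^r\le Ck^3\eps^{-3}J$.
\item For every Borel set $A$, with $C_0=C_0(r)$,
\[ \int_{A\cap U}\big(\nu'+\rho^{-2}|u'-u|\big)\,dx\le C_0\,\nu(A^*). \]
\item $-\Delta\big[(u'-u)1_U\big]=(e^{u'}-e^u+\nu'-\nu)1_U$ in $\R^3$.
\end{enumerate}
\end{prop}

We first deduce the theorems. The proposition is proved in the three subsections that follow.

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $k\ge10$ such that Proposition \ref{step} holds and $k^2\ge2C_0$. Let $\rho_0=t_0\min\{1,\dist(\cdot,\R^3\setminus O)\}$. For all small $t_0>0$ the pair $(u_0,\rho_0)$ satisfies \eqref{inv3}. The decay of $\nu_0$ at $\partial O$ makes $J(u_0,\rho_0)$ finite. Iterating the proposition, we obtain admissible pairs $(u_j,\rho_j)$ with defects $\nu_j$ and domains $U_j$. Each $O\setminus U_j$ is countable.

By (3), $\nu_j(O)\le C_0^j\nu_0(O)$, and so
\[ \sum_j\|u_{j+1}-u_j\|_{L^1(O)}\le\sum_jt_0^2k^{-2j}C_0^{j+1}\nu_0(O)\le2C_0t_0^2\,\nu_0(O). \]
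Thus $u_j\to u$ in $L^1(O)$ and a.e., and $w=(u-u_0)1_O$ is small in $L^1$ if $t_0$ is small. By (2), $J(u_j,\rho_j)$ decays geometrically. Hence $\nu_j\to0$ in $L^1(O)$ and $e^{u_j}\to e^u$ in $L^r(O)$. Summing the identities (4), we obtain \eqref{weq}. Its right side is in $L^r(\R^3)$ and $w$ has compact support, so $w\in W^{2,r}(\R^3)$.

It remains to prove that $\Sing(u)=O$. By (1), the set $\bigcup_{j\ge1}(U_{j-1}\setminus U_j)$ is dense in $O$. Let $x_0\in U_{j-1}\setminus U_j$ and $B_t=B(x_0,t)$. Since $\rho_j(x_0)=0$, we have $\rho_{j+i}(x)\le k^{-i}|x-x_0|$ for $i\ge0$. Also $\prod_{i\ge0}(1+k^{-i})\le3$. Repeated use of (3) gives, for small $t$,
\[ \int_{B_t}|u_{j+i+1}-u_{j+i}|\le C_0k^{-2i}t^2\nu_{j+i}(B_{2t})\le C_0^{i+1}k^{-2i}t^2\nu_j(B_{6t}). \]
By (1), $\nu_j(B_{6t})/t$ stays bounded as $t\to0$. Summing over $i$, we see that the mean value of $|u-u_j|$ over $B_t$ stays bounded. The mean value of $u_j$ over $B_t$ tends to $+\infty$, again by (1). Hence $x_0\in\Sing(u)$. As $\Sing(u)$ is relatively closed, it equals $O$.
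\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Increasing $r$, we may assume that $3r/(3-r)\ge p$. Choose $\lambda'>\lambda$ for which \eqref{gelfand} has a classical solution $\bar u\ge0$. Choose $\nu_0\in C^\infty(\R^3)$ with $0\le\nu_0\le\lambda'-\lambda$ and $\{\nu_0>0\}=O$, all of whose derivatives vanish outside $O$. Then $0$ and $\bar u$ are a subsolution and a supersolution of
\[ -\Delta v=\lambda e^v+\nu_0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega . \]
So this problem has a solution $v\in C^\infty(\overline\Omega)$. Apply Theorem \ref{thm3} to $u_0=v+\log\lambda$ in $O$. By \eqref{weq}, $u=v+w$ satisfies $-\Delta u=\lambda e^u$ in $\Omega$. Since $w\in W^{2,r}(\R^3)$ vanishes outside $O$, we have $u\in W^{2,r}(\Omega)\cap W_0^{1,p}(\Omega)$ and $\Sing(u)=\overline O\cap\Omega$. Finally, $w\ne0$ and $\|w\|_{L^1}$ is arbitrarily small, so there are infinitely many such solutions.
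\end{proof}

\subsection{Discretization of the defect}
Let $(u,\rho)$ be admissible. Partition $U$ into the maximal half-open dyadic cubes $Q$ whose side $s_Q$ satisfies $200s_Q\le\sup_Q\rho$. Let $c_Q$ be the center of $Q$, and write $B_Q(t)=B(c_Q,ts_Q)$. By maximality and the Lipschitz condition,
\[ 189s_Q\le\rho\le411s_Q\quad\text{in }B_Q(10). \]
Hence the balls $B_Q(10)$ lie in $U$ and have bounded overlap, and two of them which meet have comparable radii. The oscillation of $u$ on $B_Q(10)$ is at most $1$, and $Q\subset B(x,\rho(x))$ for $x\in B_Q(10)$. Therefore
\begin{equation}\label{JQ}
\sum_QJ_Q\le CJ,\qquad\text{where } J_Q=\big(\nu(Q)e^{-u(c_Q)/2}\big)^\alpha .
\end{equation}
By \eqref{inv3},
\begin{equation}\label{small}
0<\nu(Q)\le\eps s_Q,\qquad e^us_Q^2\le\eps^2\ \text{ in }B_Q(10).
\end{equation}
In particular $\nu(Q)\le s_Q^{1-2\alpha}J_Q\le J_Q$, which proves that $\nu(U)\le CJ$.

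Let $\nu_Q=\nu1_Q$, and let $\hat\nu_Q$ be given by Lemma \ref{quad}. Let $\chi_Q$ be a standard cutoff equal to $1$ on $B_Q(3)$ and supported in $B_Q(4)$. Consider the radial probability density
\[ \pi_Q(x)=\frac{1_{\{|x|<5s_Q\}}}{50\pi s_Q^2|x|} . \]
By Newton's theorem, $\N\pi_Q\le(4\pi|x|)^{-1}$, with equality for $|x|\ge5s_Q$. Moreover $\N\pi_Q\le C/s_Q$ and $|\nabla\N\pi_Q|\le C/s_Q^2$. Define
\[ f_Q=\gamma\,\pi_Q*\hat\nu_Q,\qquad w_Q=\chi_Q\N(\hat\nu_Q-\nu_Q)+\N(f_Q-\gamma\hat\nu_Q). \]
Both functions vanish outside $B_Q(6)$, and
\[ -\Delta w_Q=(1-\gamma)\hat\nu_Q-\nu_Q+f_Q+\xi_Q,\qquad |\xi_Q|\le C\gamma^2\nu(Q)s_Q^{-3}1_{B_Q(4)}, \]
by Lemma \ref{quad}. In $B_Q(4)$ we have
\begin{equation}\label{fQ}
f_Q=\tfrac2{25}\gamma s_Q^{-2}\,\N\hat\nu_Q\ge c\gamma\,\nu(Q)s_Q^{-3}.
\end{equation}
Thus $|\xi_Q|\le C\gamma f_Q$ and $w_Q\le\chi_Q\N\hat\nu_Q\le C\gamma^{-1}s_Q^2f_Q$.

Enumerate the atoms of all the measures $(1-\gamma)\hat\nu_Q$ as $m_i\delta_{x_i}$, with $m_i>0$, and put $s_i=s_Q$ for $x_i\in Q$. Set
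\[ v=u+\sum_Qw_Q,\qquad f=\sum_Qf_Q,\qquad G=\sum_Qs_Q^{-2}\,\N(\nu_Q+\hat\nu_Q)1_{B_Q(6)} . \]
These sums are locally finite in $U$. We have shown that, in $U$,
\begin{equation}\label{veq}
-\Delta v=e^u+f+\xi+\sum_im_i\delta_{x_i},\qquad |\xi|\le C\gamma f,
\end{equation}
and
\begin{equation}\label{vb}
0<f\le C\gamma G,\qquad v-u\le C\gamma^{-1}\rho^2f,\qquad |v-u|\le C\rho^2G .
\end{equation}

Let $t_i=\gamma^2s_i/4$ and $B_i=B(x_i,t_i)$. The doubled balls $B(x_i,2t_i)$ are disjoint, since they lie in distinct subcubes. In $B_i$ write
\[ v=v_i+\frac{m_i}{4\pi|x-x_i|}. \]
The atoms which contribute to $v$ at a given point have total mass at most $C\eps\rho$. Outside the balls $B_i$ they are all at distance at least $c\gamma^2\rho$, and in $B_i$ this is true of all but $x_i$. Also $\N\nu_Q+s_Q|\nabla\N\nu_Q|\le C\eps$. Hence
\begin{equation}\label{vi}
\begin{aligned}
|v-u|+\rho|\nabla(v-u)|&\le C\eps\gamma^{-4}\le1&&\text{in }U\setminus\textstyle\bigcup_iB_i,\\
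|v_i-u|+\rho|\nabla(v_i-u)|&\le C\eps\gamma^{-4}\le1&&\text{in }B_i\setminus\{x_i\}.
\end{aligned}
\end{equation}
In particular, $v_i$ is Lipschitz in $B_i$ with constant $C/s_i$.

\subsection{Insertion of the rings}
Put $a_i=v_i(x_i)$. By \eqref{small} and \eqref{vi}, $e^{a_i}m_i^2\le C\eps^4\le\eps^3$. Apply Lemma \ref{ring} to $(m_i,a_i)$ and translate the result to $x_i$. We obtain $R_i$, $\Sigma_i$, $\mu_i$, $V_i$, $\hat\rho_i$, $\omega_i$. Note that
\begin{equation}\label{Ri}
R_i\approx m_i\le\eps s_i,\qquad 12R_i\le t_i .
\end{equation}
Write $\mathcal B_i(t)=B(x_i,tR_i)$. Let $\chi_i$ be a standard cutoff equal to $1$ on $\mathcal B_i(2)$ and supported in $\mathcal B_i(3)$. Let $\bar\chi_i$ be one equal to $1$ on $B(x_i,t_i/2)$ and supported in $B_i$. We define $u'=v$ in $U\setminus\bigcup_iB_i$, and
\[ u'=v-\chi_i(v_i-a_i)+\bar\chi_i\Big(V_i-\frac{m_i}{4\pi|x-x_i|}\Big)\quad\text{in }B_i . \]
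Thus $u'=a_i+V_i$ in $\mathcal B_i(2)$. The function $u'$ is of class $C^1$ in $U'=U\setminus\bigcup_i\Sigma_i$, and $\Delta u'\in L^1_{\rm loc}(U)$. Further, let
\[ \tilde\rho=\min\big\{\rho,\ \inf_i\hat\rho_i\big\},\qquad \rho'=\tilde\rho/k,\qquad \tau=\inf_i|x-x_i|, \]
and denote by $U^\circ$ the set $U\setminus\bigcup_i\mathcal B_i(2)$. By Lemma \ref{ring}(a) and \eqref{Ri},
\begin{equation}\label{rhot}
\tilde\rho\approx\min\{\rho,\tau\}\ \text{ in }U^\circ,\qquad \tilde\rho\approx\hat\rho_i\ \text{ in }\mathcal B_i(6).
\end{equation}
The function $\rho'$ is $1$-Lipschitz, and $\{\rho'>0\}=U'$. From \eqref{small}, \eqref{vb}, \eqref{vi} and Lemma \ref{ring}(a) we get
\begin{equation}\label{outer}
|u'-u|\le C\min\{1,\rho^2G\},\qquad |\nabla u'|\le C\tilde\rho^{-1},\qquad G\le C\eps\tilde\rho^{-2}\qquad\text{in }U^\circ .
\end{equation}

We now estimate $\nu'=-\Delta u'-e^{u'}$ in three regions.

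(i) In $\mathcal B_i(2)$ we have $0<\nu'\le Ck\eps\,\omega_i$, by Lemma \ref{ring}(b).

(ii) In $\mathcal B_i(3)\setminus\mathcal B_i(2)$ we have $u'=a_i+V_i+(1-\chi_i)(v_i-a_i)$. Hence
\[ \nu'=\mu_i+(1-\chi_i)(e^u+f+\xi)-e^{u'}+O\big((s_iR_i)^{-1}\big). \]
The second term is nonnegative. By \eqref{small}, \eqref{vb}, \eqref{Ri} and \eqref{outer}, each term after the first is $O(\eps R_i^{-2})$. Since $\mu_i\approx k\eps R_i^{-2}$ and $k$ is large, $0<\nu'\le Ck\eps R_i^{-2}$.

(iii) Outside $\bigcup_i\mathcal B_i(3)$ we have
\[ \nu'=f+\xi+\sum_i(\mu_i+\xi_i')+e^u-e^{u'}, \]
where $\xi_i'$ collects the terms with derivatives of $\bar\chi_i$. It is supported in $B_i$, where $f\ge c\gamma m_is_i^{-2}|x-x_i|^{-1}$ by \eqref{fQ}. Therefore
\[ |\xi_i'|\le Cm_i^2t_i^{-4}\le C\eps\gamma^{-7}f=C\gamma f . \]
The same lower bound for $f$, together with \eqref{vb} and Lemma \ref{ring}(a), gives $u'-u\le C\gamma^{-1}\rho^2f$. By \eqref{inv3} and \eqref{outer},
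\[ -C\eps^2G\le e^{u'}-e^u\le C\eps^2\gamma^{-1}f . \]
It follows that in this region
\begin{equation}\label{nuout}
0<\tfrac12f\le\nu'\le C\gamma G+Ck\eps\sum_iR_i^{-2}1_{\mathcal B_i(4)} .
\end{equation}

Combining these bounds with \eqref{rhot}, \eqref{outer} and Lemma \ref{ring}(b), we obtain
\[ |\nabla u'|\le C\tilde\rho^{-1},\qquad e^{u'}\le C\eps^2\tilde\rho^{-2},\qquad 0<\nu'\le Ck\eps\tilde\rho^{-2}\qquad\text{a.e. in }U' . \]
Since $\rho'=\tilde\rho/k$ and $k$ is large, $(u',\rho')$ satisfies \eqref{inv3}. Every cube $Q$ contains at least one ball $B_i$, because $\nu(Q)>0$. Together with Lemma \ref{ring}(b), this proves statement (1) of Proposition \ref{step}.

\subsection{Integral estimates}
We begin with $J(u',\rho')$. Let $J_i=(m_ie^{-a_i/2})^\alpha$. Each cube contains at most $(2k+1)^3$ of the points $x_i$, so \eqref{JQ} gives
\begin{equation}\label{Ji}
\sum_iJ_i\le Ck^3J .
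\end{equation}

Let $x\in\mathcal B_i(5)\cap U'$. The ball $B(x,\rho'(x))$ lies in $\mathcal B_i(6)$, where $\nu'\le Ck\eps\,\omega_i$ by (i)--(iii) and \eqref{outer}. On this ball $\omega_i\approx\omega_i(x)$, because $\rho'\le\hat\rho_i/k$, the function $\hat\rho_i$ is $3$-Lipschitz, and $\hat\rho_i\le3\dist(\cdot,\Sigma_i)$. Also $u'(x)\ge a_i+V_i(x)-C$. By \eqref{rhot} and Lemma \ref{ring}(c), the contribution of $\mathcal B_i(5)$ to $J(u',\rho')$ is at most
\begin{equation}\label{cost1}
Ck^3(k\eps)^\alpha e^{-\alpha a_i/2}\int_{\mathcal B_i(5)}\big(\omega_i\hat\rho_i^3e^{-V_i/2}\big)^\alpha\frac{dx}{\hat\rho_i^3}\le Ck^4\eps^\alpha J_i .
\end{equation}

Now let $x\in U\setminus\bigcup_i\mathcal B_i(5)$. Since $\rho'(x)\le C|x-x_i|/k$, the ball $B(x,\rho'(x))$ misses every $\mathcal B_i(4)$. If it meets $B_Q(6)$, then $x\in B_Q(7)$. So \eqref{nuout} and \eqref{Lq} yield
\[ \nu'\big(B(x,\rho'(x))\big)\le C\gamma\sum_Q\nu(Q)\Big(\frac{\tilde\rho(x)}{s_Q}\Big)^21_{B_Q(7)}(x). \]
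We use the subadditivity of $t\mapsto t^\alpha$, the bound $|u'-u|\le C$, and \eqref{rhot}. The contribution of these points $x$ to $J(u',\rho')$ is at most
\begin{equation}\label{cost2}
Ck^3\gamma^\alpha\sum_QJ_Q\,s_Q^{-2\alpha}\int_{B_Q(7)}\min\{s_Q,\tau\}^{2\alpha-3}\,dx\le Ck^6\gamma^\alpha\sum_QJ_Q .
\end{equation}
Indeed, the integrand is at most $s_Q^{2\alpha-3}+\sum|x-x_i|^{2\alpha-3}$, where the sum is over the at most $Ck^3$ points $x_i\in B_Q(8)$. By \eqref{JQ} and \eqref{Ji}--\eqref{cost2},
\[ J(u',\rho')\le Ck^7\,2^{-\alpha k}J\le\tfrac12J \]
for large $k$. In particular, $(u',\rho')$ is admissible.

Next, $|e^{u'}-e^u|\le Ce^u\rho^2G$ in $U^\circ$. By the bounded overlap of the balls $B_Q(6)$, \eqref{Lq}, and the relation $3-r=r+2\alpha$,
\begin{align*}
\int_{U^\circ}|e^{u'}-e^u|^r&\le C\sum_Qe^{ru(c_Q)}\nu(Q)^rs_Q^{3-r}\\
&=C\sum_QJ_Q\big(e^{u(c_Q)}s_Q^2\big)^{r+\alpha/2}\Big(\frac{\nu(Q)}{s_Q}\Big)^{r-\alpha}\le CJ .
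\end{align*}
In $\mathcal B_i(2)$ we have $e^u\le Ce^{a_i}\le Ce^{u'}$. By Lemma \ref{ring}(c), the integral of $|e^{u'}-e^u|^r$ over this ball is at most $C\eps^{-3}J_i$. In view of \eqref{Ji}, statement (2) is proved.

To prove (3), note that $\nu'\le\mu_i$ and $|u'-u|\le C+V_i$ in $\mathcal B_i(2)$. Together with (ii), \eqref{outer} and \eqref{nuout}, this gives
\[ \nu'+\rho^{-2}|u'-u|\le CG+C\sum_i\big(\mu_i+R_i^{-2}+s_i^{-2}V_i\big)1_{\mathcal B_i(4)} . \]
The terms which come from one cube $Q$ are supported in $B_Q(6)$. By \eqref{Lq}, their total integral is at most $C\nu(Q)+C\sum_{x_i\in Q}m_i\le C\nu(Q)$. If $B_Q(6)$ meets $A$, then $Q\subset A^*$. This proves (3).

Finally, let $w=(u'-u)1_U$. The identity in (4) holds in $U$, and its right side is integrable by (2) and (3). Let $0\le\eta_t\le1$ be smooth, equal to $0$ where $\dist(x,\R^3\setminus U)\le t$ and to $1$ where this distance is at least $3t$, with $|\nabla^j\eta_t|\le Ct^{-j}$ for $j=1,2$. Test the identity with $\eta_t\varphi$, where $\varphi\in C_c^\infty(\R^3)$. Since $\rho\le\dist(\cdot,\R^3\setminus U)$, the terms with derivatives of $\eta_t$ are bounded by a constant times
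\[ \int_{U\cap\{\dist(x,\,\R^3\setminus U)\le3t\}}\rho^{-2}|w|\,dx . \]
By (3), this tends to $0$ as $t\to0$. This proves (4), and completes the proof of Proposition \ref{step}. \qed

\section{The endpoint exponent}\label{sec-end}

We return to an arbitrary dimension $n\ge3$.

\begin{lemma}\label{p3}
Every weak solution $u\in W^{1,3}_{\rm loc}(\Omega)$ of \eqref{eq} is stationary.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Omega)$ and $u_t=\min\{u,t\}$. The function $\varphi^3e^{u_t/2}$ is bounded and belongs to $W^{1,3}$, so by mollification it may be used as a test function. Setting $X_t=\int\varphi^3e^{3u_t/2}$, we obtain from H\"older's inequality
\[ X_t\le\int\varphi^3e^ue^{u_t/2}\le\int\varphi e^{u_t/2}\big(\tfrac12\varphi^2|\nabla u|^2+3\varphi|\nabla\varphi||\nabla u|\big)\le C(u,\varphi)X_t^{1/3}. \]
Letting $t\to\infty$, we see that $e^u\in L^{3/2}_{\rm loc}$, and hence $u\in W^{2,3/2}_{\rm loc}$. Thus $|\nabla u||\nabla^2u|$ and $e^u|\nabla u|$ are locally integrable. The matrix in \eqref{stat} therefore belongs to $W^{1,1}_{\rm loc}$, and its divergence is $(\Delta u+e^u)\nabla u=0$.
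\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{p3} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is the result of \cite{FWWW} stated in the Introduction, and (3)$\Rightarrow$(4) is obvious.

Suppose that $p<3$. Let $B\subset\R^3$ be a ball containing the projection of $\Omega$ onto the first three coordinates, and let $0<\lambda<\lambda^*(B)$. By Theorem \ref{thm2}, problem \eqref{gelfand} in $B$ has a weak solution $v\in W^{1,p}_0(B)$ with $\Sing(v)=B$. Then
\[ u(x)=v(x_1,x_2,x_3)+\log\lambda \]
is a weak solution of \eqref{eq} in $W^{1,p}(\Omega)$ with $\Sing(u)=\Omega$. Hence (4)$\Rightarrow$(1).
\end{proof}

\begin{remark}\label{rem3}
For $n=3$, the optimality of the exponents does not require any partial regularity theorem. If $u$ is a weak solution with $e^u\in L^{3/2}_{\rm loc}$, then $u\in W^{2,3/2}_{\rm loc}\subset W^{1,3}_{\rm loc}$. If $u\in W^{1,3}_{\rm loc}$, then Trudinger's inequality gives $e^u\in L^q_{\rm loc}$ for every $q<\infty$, and $u$ is smooth.
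\end{remark}

\end{document}
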